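\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\dd}{{\mathrm d}}

\begin{document}

\title{Monodromy of cmc-$1$ surfaces\\ and abelian periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em We give a short proof of Pirola's theorem on the existence of
surfaces of constant mean curvature one (cmc-$1$) in hyperbolic space
with prescribed monodromy. Small's formula reduces the problem to making
one scalar differential exact, and this amounts to solving $r$ homogeneous
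quadratic equations in $r+1$ unknowns. No hypothesis on the unitary
representation is needed. We also give a short proof of the dimension
estimate for solutions with poles in a given linear system, and we correct
the contribution of the punctures to it.}
\vskip3mm
\noindent {\scriptsize {\bf Key words:} Bryant surfaces, monodromy, null
curves, flat bundles.}
\end{abstract}

\subsection*{Introduction}

Like Euclidean minimal surfaces, cmc-$1$ surfaces in hyperbolic space are
described locally by holomorphic data. Let us regard
$\cH^3=SL(2,\bC)/SU(2)$ as the set of positive hermitian matrices of
determinant one. Bryant \cite[Theorem A]{bryant} proved that if $A$ is a
holomorphic immersion of a Riemann surface into the space of $2\times2$
matrices and
\begin{equation}\label{null}
\det A=1,\qquad \det \dd A=0,
\end{equation}
then $f=AA^{\ast}$ is a conformal cmc-$1$ immersion. Conversely, a
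conformal cmc-$1$ immersion $f:X\to\cH^3$ has such a lift $A$ on the
universal covering of $X$, and
$$A\circ\gamma=A\cdot m(f)(\gamma)^{-1},\qquad \gamma\in\pi_1(X).$$
The homomorphism $m(f):\pi_1(X)\to SU(2)$ is the monodromy of $f$. A change
of lift conjugates it.

Pirola \cite{pirola} translated (\ref{null}) into equations for two sections
of a flat bundle. He showed that every homomorphism with non-abelian image
is a monodromy, provided that finitely many new punctures are allowed. We
prove his theorem without the restriction on the image.
\bigskip

\noindent{\bf Existence Theorem}\ {\em Let $Y$ be a compact Riemann surface,
$H\subset Y$ a finite set, possibly empty, and
$m:\pi_1(Y\setminus H)\to SU(2)$ a homomorphism. There are a finite set
$D\subset Y$ and a conformal cmc-$1$ immersion
$f:Y\setminus(D\cup H)\to\cH^3$ with $m(f)=m\,j_\ast$, where $j$ is the
inclusion of $Y\setminus(D\cup H)$ in $Y\setminus H$. The two sections that
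define $f$ are meromorphic at $D\cup H$.}
\bigskip

The proof in \cite{pirola} uses the stability of parabolic bundles, a
vanishing theorem, the construction and compactification of a variety of
special frames, and a Chern class computation. None of these is needed
here. We start from the integration-free formula of Small \cite{small}
(see \cite{kuy} for an elementary account, and \cite{lima} for its relation
with the work of Bianchi). Read in the flat bundle, it gives a solution of
(\ref{null}) from any section whose Wronskian is exact and non-zero.
Multiplying a section by a function $k$ multiplies its Wronskian by $k^2$,
so we only have to kill finitely many periods, each quadratic in $k$.
Killing periods by a count of parameters is a familiar device for Euclidean
minimal surfaces; see \cite{yang}, and \cite{ks,spin} for periods of squares
of spinors. Our contribution is to notice that these two tools solve the
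non-abelian problem. As in \cite{pirola}, the branch points are put in $D$,
and completeness is not asserted. Proper cmc-$1$ immersions of all open
Riemann surfaces are constructed in \cite{ah}, but these come from
single-valued maps $A$ and so have trivial monodromy.

Pirola deduces the Existence Theorem from a quantitative statement,
\cite[Theorem 4.3.4]{pirola}. It concerns the locus $\cM$ of solutions with
poles in the linear system of a given line bundle of degree $d$. Let $g$ be
the genus of $Y$ and $n$ the number of poles of the connection. We prove in
\ref{count} that, if the image of $m$ is non-abelian and $d\geq 7g-3+2n$,
then $\cM$ is a non-empty projective algebraic set and
$$\dim\cM\geq d-7g+3-2n.$$
For this we keep Pirola's homogenization and his use of irreducibility, and
replace the rest by a count of equations on an affine cone. For $n=0$ this
is exactly his statement. For $n>0$ it is not: he has $n$ in place of $2n$
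in both inequalities. In that form the statement is false. It fails for
every non-abelian $m$ in genus zero, and there are counterexamples in every
genus. The cause is a pole order underestimated by one; once this is
repaired, the count of \cite{pirola} also gives $2n$. All our references to
\cite{pirola} are to the arXiv text of November 2006.
\medskip

Section 1 fixes the notation. Section 2 proves the Existence Theorem, and
section 3, which is independent of it, proves the dimension estimate.
Section 4 is a complement containing the counterexamples; it plays no part
in the two proofs. Apart from Bryant's theorem and Riemann-Roch, these
proofs use only Krull's theorem in the following form.
\medskip

\noindent{\bf (K)}\ {\em If all the components of a complex affine algebraic
set have dimension at least $a$, then all the components of the common zero
locus of $r$ regular functions on it have dimension at least $a-r$. In
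particular, $r$ quadratic forms on $\bC^{r+1}$ have a common non-trivial
zero.}

\section{Bryant representation}

\subsection{The flat bundle and its extension}

We recall the setting of \cite{pirola}. Put $X=Y\setminus H$ and let
$\widetilde X$ be its universal covering. The sections of the flat bundle
associated to $m$ are the row vectors $u=(u_1,u_2)$ of functions on
$\widetilde X$ such that
\begin{equation}\label{equiv}
u\circ\gamma=u\cdot m(\gamma)^{-1},\qquad\gamma\in\pi_1(X).
\end{equation}
The connection is $\nabla u=(\dd u_1,\dd u_2)$. The monodromy around a point
of $H$ is diagonalizable, with eigenvalues $e^{\pm2\pi i\alpha}$, $\alpha$
real. On a punctured disk around that point the bundle therefore has a
holomorphic frame of determinant one in which
\begin{equation}\label{model}
\nabla=\dd-\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix}\frac{\dd z}{z}.
\end{equation}
These frames extend it to a holomorphic bundle $E$ on $Y$ with
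$\det E=\cO_Y$. Any choice of the exponents $\alpha$ is allowed in what
follows. We denote by $P$ the reduced divisor of the points where
$\alpha\neq0$, and put $n=\deg P$. In \cite[section 4]{pirola} these are
$D_{\mathcal P}$ and $d_{\mathcal P}$.

As for any rank two bundle on $Y$, the meromorphic sections of $E$ form a
two-dimensional vector space over the field of meromorphic functions. For
two such sections $\det(u,v)$ is a meromorphic function,
$\det(\nabla u,\nabla v)$ is a meromorphic quadratic differential, and
\begin{equation}\label{leibniz}
\dd\det(u,v)=\det(\nabla u,v)+\det(u,\nabla v).
\end{equation}
The {\em Wronskian} of $u$ is the meromorphic $1$-form on $Y$
$$W(u)=\det(\nabla u,u).$$
It satisfies $W(ku)=k^2W(u)$ for every meromorphic function $k$.

\subsection{Bryant condition}

\begin{definition}
A $\cB$-frame is a pair $(s,t)$ of meromorphic sections of $E$ with
$\det(s,t)=1$ and $\det(\nabla s,\nabla t)=0$. It is constant if
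$\nabla s=\nabla t=0$.
\end{definition}

\begin{proposition}\label{surface}
A non-constant $\cB$-frame defines a conformal cmc-$1$ immersion
$f:Y\setminus(D\cup H)\to\cH^3$, with $D$ finite and $m(f)=m\,j_\ast$.
\end{proposition}

\begin{proof}
Let $D$ consist of the poles of $s$ and $t$ and of the common zeros of
$\nabla s$ and $\nabla t$. It is finite because $Y$ is compact. Let $A$ be
the matrix on $\widetilde X$ with rows $s$ and $t$. Away from the preimage
of $D$ it is a holomorphic immersion satisfying (\ref{null}). By
(\ref{equiv}) we have $A\circ\gamma=A\cdot m(\gamma)^{-1}$. Since $m$ is
unitary, $f=AA^\ast$ descends to $X\setminus D$, and its monodromy is
$m\,j_\ast$.
\end{proof}

\section{Existence of $\cB$-frames}

\subsection{Exact Wronskians}

\begin{lemma}\label{exact}
There are a meromorphic section $u$ of $E$ and a non-constant meromorphic
function $G$ on $Y$ such that $W(u)=\dd G$.
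\end{lemma}

\begin{proof}
Fix a non-constant meromorphic function $x$ on $Y$. The polarization
$B(v,w)=\det(\nabla v,w)+\det(\nabla w,v)$ of $W$ satisfies
$B(xv,w)-xB(v,w)=\det(v,w)\,\dd x$, so it is not zero. Hence some
meromorphic section $v$ has $\eta=W(v)\neq0$.

Let $Y'$ be the complement in $Y$ of the poles of $x$ and $\eta$, and let
$\gamma_1,\dots,\gamma_r$ generate $H_1(Y',\mathbb Z)$. For
$k=c_0+c_1x+\dots+c_rx^r$ the periods
$$\int_{\gamma_i}k^2\eta,\qquad i=1,\dots,r,$$
are $r$ quadratic forms in $c_0,\dots,c_r$. By (K) they all vanish for some
$k\neq0$. Then $k^2\eta=\dd G$ for a non-constant holomorphic function $G$
on $Y'$, and $G$ is meromorphic on $Y$ because $\dd G$ is. Take $u=kv$.
\end{proof}

\subsection{Small's formula}

\noindent{\em Proof of the Existence Theorem.} Take $u$ and $G$ as in
\ref{exact}. Following Small, define meromorphic sections of $E$ by
$$t=\frac{\nabla u}{\dd G},\qquad s=Gt-u.$$
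Then
$$\det(s,t)=\det(t,u)=\frac{W(u)}{\dd G}=1,\qquad
\nabla s=G\nabla t+t\,\dd G-\nabla u=G\nabla t.$$
Thus $(s,t)$ is a $\cB$-frame. By (\ref{equiv}) it can be constant only if
$m$ is trivial, and in that case we use $s=(1,G)$, $t=(0,1)$ instead.
Proposition \ref{surface} gives the immersion. \qed

\section{The variety of $\cB$-planes}

\subsection{Homogeneous equations}

From now on the image of $m$ is non-abelian. It follows that
\begin{equation}\label{irr}
W(u)\neq0\quad\text{for every meromorphic section } u\neq0.
\end{equation}
Indeed, if $W(u)=0$ then $(u_1:u_2)$ is constant on $\widetilde X$. By
(\ref{equiv}) this line of $\bC^2$ is invariant under $m$. So is its
orthogonal complement, and the image of $m$ is abelian.

Let $L$ be any line bundle of degree $d$ on $Y$, and put
$V=H^0(Y,E\otimes L)$. We write $L=\cO_Y(S)$, and regard the elements of
$H^0(L)$ and of $V$ as meromorphic functions and meromorphic sections of
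$E$, with divisor at least $-S$.

\begin{definition}[\cite{pirola}]
A two-dimensional subspace of $V$ is a $\cB$-plane if it has a basis $v,w$
such that $(v/\sigma,w/\sigma)$ is a $\cB$-frame for some non-zero
$\sigma\in H^0(L)$. We denote by $\cM$ the locus of $\cB$-planes in the
Grassmannian of $V$.
\end{definition}

We use the usual homogeneous form of the condition for a curve in a quadric
to be null (see \cite[section 4]{notes}). Put
$$q(v,w,\sigma)=\det(\nabla v,\nabla w)-(\dd\sigma)^2.$$

\begin{lemma}\label{homog}
Let $v,w\in V$ and $\sigma\in H^0(L)$ satisfy $\det(v,w)=\sigma^2$. Then
$q(v,w,\sigma)\in H^0(\omega_Y^2(2S+2P))$. If $\sigma\neq0$, then
$q(v,w,\sigma)=0$ if and only if $(v/\sigma,w/\sigma)$ is a $\cB$-frame.
\end{lemma}

\begin{proof}
For a local meromorphic function $h$, formula (\ref{leibniz}) gives
\begin{align*}
\det(\nabla(hv),\nabla(hw))&=h^2\det(\nabla v,\nabla w)
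 +h\,\dd h\,\dd(\sigma^2)+\sigma^2(\dd h)^2,\\
(\dd(h\sigma))^2&=h^2(\dd\sigma)^2+h\,\dd h\,\dd(\sigma^2)+\sigma^2(\dd h)^2.
\end{align*}
Hence $q(hv,hw,h\sigma)=h^2q(v,w,\sigma)$. If $h$ is a local equation of
$S$, then $hv$, $hw$ and $h\sigma$ are holomorphic, so the left side has
poles bounded by $2P$. This proves the first assertion. For the second take
$h=1/\sigma$.
\end{proof}

Let $C\subset\bigwedge^2V$ be the cone of decomposable bivectors
$v\wedge w$, that is, the affine cone over the Grassmannian. Both
$\det(v,w)$ and $\det(\nabla v,\nabla w)$ are $\bC$-bilinear and
alternating, so they are linear functions of $v\wedge w$. Therefore
$$Z=\{(v\wedge w,\sigma)\in C\times H^0(L):\ \det(v,w)=\sigma^2,\ \
q(v,w,\sigma)=0\}$$
is an affine algebraic set. It contains the origin and is invariant under
$(\xi,\sigma)\mapsto(\lambda^2\xi,\lambda\sigma)$, $\lambda\in\bC^\ast$.

\begin{lemma}\label{cone}
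The origin is the only point of $Z$ with $\sigma=0$. The locus $\cM$ is
Zariski closed, and $\dim\cM=\dim Z-1$, where $\dim\emptyset=-1$.
\end{lemma}

\begin{proof}
The first step is the argument of \cite[Lemma 3.2.3]{pirola}. If $\sigma=0$
and $v\wedge w\neq0$, then $\det(v,w)=0$ gives $w=hv$ with $h$ meromorphic
and non-constant. So $q(v,w,0)=W(v)\,\dd h$, which is not zero by
(\ref{irr}).

Together with \ref{homog}, this shows that the image of the projection
$Z\to C$ is the affine cone over $\cM$, vertex included. The map
$\sigma\mapsto\sigma^2$ from $H^0(L)$ to $H^0(L^2)$ is homogeneous and
vanishes only at $0$, so it is finite. Hence $Z\to C$ is finite, and its
image is closed and has dimension $\dim Z$.
\end{proof}

\subsection{The dimension count}

\begin{theorem}\label{count}
Assume that the image of $m$ is non-abelian, and let $L$ be a line bundle of
degree $d\geq7g-3+2n$. Then $\cM$ is a non-empty projective algebraic set,
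and $\dim\cM\geq d-7g+3-2n$.
\end{theorem}

\begin{proof}
The homomorphism $m$ factors through $\pi_1(Y\setminus P)$, so this group is
non-abelian. Thus $2g-2+n\geq1$ and $d\geq3g+3$. By Riemann-Roch
\begin{gather*}
\dim V\geq2(d+1-g),\qquad h^0(L)=d+1-g,\\
h^0(L^2)=2d+1-g,\qquad h^0(\omega_Y^2(2S+2P))=2d+2n+3g-3.
\end{gather*}
The cone $C$ is irreducible of dimension $2\dim V-3$. So $C\times H^0(L)$ is
irreducible of dimension at least $5(d+1-g)-3$. The condition
$\det(v,w)=\sigma^2$ consists of $2d+1-g$ scalar equations. On their zero
locus, by \ref{homog}, the condition $q=0$ consists of $2d+2n+3g-3$ more.
Since $Z$ contains the origin, (K) gives
\begin{align*}
\dim Z&\geq5(d+1-g)-3-(2d+1-g)-(2d+2n+3g-3)\\
&=d-7g+4-2n\ \geq\ 1.
\end{align*}
The theorem follows from \ref{cone}.
\end{proof}

\section{The contribution of the punctures}

In this section we show that $2n$ cannot be replaced by $n$ in \ref{count}.

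\subsection{An upper bound}

Let $\det(v,w)=\sigma^2$, and let $h$ be a local equation of $S$ at a point
$p\in P$. By (\ref{model}),
\begin{equation}\label{double}
q(hv,hw,h\sigma)=\big(-\alpha^2\,(h\sigma)(p)^2+O(z)\big)
\frac{(\dd z)^2}{z^2}.
\end{equation}

\begin{remark}
{\rm According to \cite[Lemma 2.2.2]{pirola}, if $\det(s,t)=1$ and $s,t$
have poles of order at most $k$ at $p$, then $\det(\nabla s,\nabla t)$ has a
pole of order at most $2k+1$. By (\ref{double}) this fails for $k=0$. As a
result, one equation at each point of $P$ is missing from the count made
there.}
\end{remark}

\begin{proposition}\label{upper}
If the image of $m$ is non-abelian, then $\dim\cM\leq h^0(L(-P))-1$ for
every line bundle $L$.
\end{proposition}

\begin{proof}
By (\ref{double}), at every point of $Z$ we have $\sigma\in H^0(L(-P))$
(compare \cite[Lemma 3.3.6]{pirola}). Each component of $Z$ is
$\bC^\ast$-invariant, so it contains the origin. By \ref{cone}, the
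$h^0(L(-P))$ coordinates of $\sigma$ have no other common zero on it. Hence
$\dim Z\leq h^0(L(-P))$ by (K).
\end{proof}

For $g=0$ it follows that $\cM$ is empty if $d<n$, and that
$\dim\cM\leq d-n$ otherwise. With $n$ in place of $2n$, Theorem \ref{count}
would give $\dim\cM\geq d-n+3$ for all $d\geq n-3$, and this is false for
each such $d$. Non-abelian representations exist as soon as $n\geq3$. For
$n=3$ our two bounds agree: $\cM$ is non-empty exactly when $d\geq3$, and
then $\dim\cM=d-3$. So \ref{count} is sharp in this case. We do not claim
that it is sharp for all $g$ and $n$.

\subsection{Curves of positive genus}

We need two standard identities (see \cite{uy} and \cite[section 2]{kuy}).
Let $A=(a_{ij})$ satisfy (\ref{null}), and suppose that its Gauss maps
$G=\dd a_{11}/\dd a_{21}$ and $\psi=-\dd a_{12}/\dd a_{11}$ are
non-constant. Then, with ${\rm Sch}$ the Schwarzian derivative,
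\begin{equation}\label{hopf}
\Theta:=\dd A\cdot A^{-1}=
\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\frac{Q}{\dd G},
\qquad 2Q={\rm Sch}(\psi)-{\rm Sch}(G).
\end{equation}

\begin{proposition}
Let $g\geq1$, let $H$ consist of $n\geq17g$ points, and let $L$ have degree
$d=7g-3+n$. Put $b=2g+n-1$. Then $\cM$ is empty for almost every
$m\in{\rm Hom}(\pi_1(X),SU(2))=SU(2)^b$.
\end{proposition}

\begin{proof}
Almost every $m$ has non-abelian image and non-trivial local monodromies,
so that $P=H$. Suppose that such an $m$ has a $\cB$-plane. Let
$(s,t)=(v/\sigma,w/\sigma)$ be a corresponding $\cB$-frame, $A$ its matrix,
and $T\in|L|$ the zero divisor of $\sigma$ as a section of $L$. By
(\ref{double}), $T\geq P$. The entries of $\Theta$ are $\det(\nabla s,t)$
and three similar forms, so they lie in $H^0(\omega_Y(3T))$.

We have $\nabla s=G\nabla t$, and $G$ is non-constant because by
(\ref{irr}) no non-zero constant combination of $s$ and $t$ is flat.
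Applying (\ref{irr}) to $\nabla s/\dd G$ shows that $\psi$ is non-constant.
Near any point of $Y$, $\psi$ is a M\"obius transform of $z^{2\alpha}$ times
a meromorphic function, with $\alpha=0$ off $P$. So $Q$ has at most double
poles. The relations $Q=\Theta_{21}\,\dd G=\Theta_{12}\,\dd(1/G)$ show that
$Q$ is holomorphic off $T$, and they bound the ramification divisor $R_G$ of
$G$. Altogether,
\begin{equation}\label{triple}
T-P\in|L(-P)|,\quad 0\neq Q\in H^0(\omega_Y^2(2T)),\quad
R_G\leq{\rm div}\,Q+3T.
\end{equation}

We count the triples $(T,Q,G)$ satisfying (\ref{triple}), a condition that
does not involve $m$. The pairs $(T,Q)$ depend on $(6g-3)+(2d+3g-3)$
parameters. Each pair leaves finitely many choices for $R_G$, and so for
$N=G^\ast\cO_{\bP^1}(1)$, since $\omega_Y\otimes N^2=\cO_Y(R_G)$. The
Wronskian $\bigwedge^2H^0(N)\to H^0(\omega_Y\otimes N^2)$ is linear and
kills no non-zero decomposable bivector. It therefore induces a finite map
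on the Grassmannian of pencils, and this map sends the pencil of $G$ to
$R_G$. So there are finitely many $G$ up to M\"obius transformations. The
pairs $(T,\Theta)$ obtained from (\ref{triple}) by the first formula of
(\ref{hopf}) thus form a constructible set $\cA$ with
$$\dim\cA\leq(6g-3)+(2d+3g-3)+3=2n+23g-9<3b.$$

Choose $y\in\widetilde X$ not over $T$, and paths from $y$ to its
translates by the $b$ generators of $\pi_1(X)$, avoiding the preimage of
$T$. Countably many such choices serve for all $T$. After a change of basis
in the plane we may assume $A(y)=I$. Then $m$ is found by integrating
$\dd A=\Theta A$ along the paths, and the result depends holomorphically on
$(T,\Theta)$. Hence $m$ lies in a countable union of holomorphic images of
open subsets of $\cA$. This union is covered by countably many locally
closed complex submanifolds of $SL(2,\bC)^b$ of positive codimension. Each
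of them meets the real form $SU(2)^b$ in a set of measure zero.
\end{proof}

\end{document}
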